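\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,multicol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rque}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ad}{ad}
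\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\newenvironment{pf}{\par\noindent{\bf Proof : }}{\hfill$\square$\par\medskip}

\begin{document}

\title[Infinitesimal coverings of Shimura varieties]{Infinitesimal coverings of Hilbert, quaternionic and Siegel modular varieties modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the identity component of Nori's fundamental group scheme for the following varieties in characteristic $p$ :

-- Hilbert modular varieties of dimension at least two, and the compact Shimura varieties of dimension at least two attached to totally indefinite quaternion algebras, at every unramified prime $p$;

-- Siegel modular varieties of genus $g\geq 2$, for $(g,p)\neq(2,2)$.

\medskip
In the second case the identity component is trivial. In the first it has one factor $\mu_4$, resp. $\mu_3$, for each prime above $p$ with residue field $\F_2$, resp. $\F_3$, and nothing else. The main step is the computation of the one-forms on all finite \'etale coverings, congruence or not. It uses rational curves in the Goren--Oort divisors and the action of partial Frobenius maps on Serre--Tate coordinates.
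\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. The word \emph{covering} means connected finite \'etale covering. For a smooth connected $k$-variety $X$ with a base point, $\pi^N(X)$ is the fundamental group scheme of Nori \cite{No}, which classifies pointed torsors under finite $k$-group schemes. Its group of components is the \'etale fundamental group $\pi_1(X)$.

Throughout, $F$ is a totally real field of degree $d\geq 2$ with integers $\go$, and $B$ is a quaternion algebra over $F$ which splits at all real places. We assume

\medskip
{\bf (U)} $p$ is unramified in $F$, and $B$ splits at every prime $\gp$ of $F$ above $p$.

\medskip
Let $X$ be a connected component of the fibre over $k$ of the Shimura variety attached to $B$, the level being maximal at $p$ and sufficiently small elsewhere (see \S\ref{moduli}). It is a Hilbert modular variety if $B=\mathrm{M}_2(F)$, and it is projective otherwise.

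We call $\gp\mid p$ \emph{exceptional} if $\go/\gp$ has two or three elements, and we let $r$ be the number of exceptional primes. Put $n=4$ if $p=2$, $n=3$ if $p=3$, and $n=1$ if $p\geq5$.

\subsection{Results on the fundamental group scheme.}
By a theorem of Matsushima and Shimura \cite{MaSh}, a smooth irreducible compact quotient of a product of $d\geq 2$ half-planes has no holomorphic one-form. This applies to all its finite coverings as well. In characteristic $p$ one-forms are tied to torsors under infinitesimal group schemes, and the corresponding question is :

\medskip
\emph{Is the fundamental group scheme of a Shimura variety of higher rank pro-\'etale at a prime of good reduction ?}

\medskip
Semicontinuity controls the one-forms on a given covering only for $p$ beyond an unspecified bound, whereas $\pi^N(X)$ involves all coverings at a fixed $p$. Some assumption on the rank is needed, since for a projective curve of positive genus the identity component of $\pi^N$ is infinite.

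\medskip
{\bf Theorem A} (Thm.\ref{thmA}) {\it Under {\bf (U)} there is an isomorphism
$$\pi^N(X)\simeq \mu_n^{\,r}\times\pi_1(X).$$
So $\pi^N(X)$ is pro-\'etale if and only if no prime above $p$ is exceptional. In particular it is pro-\'etale for all $p\geq5$.}

\medskip
The group $(\Z/n)^r$ is the abelianization of $\SL_2(\go\otimes\Z_p)$. However, we do not use the congruence subgroup property, and we prove nothing about the factor $\pi_1(X)$. The reduction to Frobenius-trivial bundles on \'etale coverings follows ideas of Mehta and Subramanian \cite{MeSu} and of Esnault, Hai and Sun \cite{EHS}. We know of no earlier determination of the identity component for these varieties.

\subsection{Results on differential forms.}
Theorem A is deduced from

\medskip
{\bf Theorem B} (Thm.\ref{thmB}) {\it Assume {\bf (U)} and let $Y$ be any covering of $X$.

{\rm (i)} The space $\rH^0(Y,\Omega^1_Y)$ has dimension $r$, and $\rH^0(Y,\Omega^1_Y\otimes L)=0$ for every non-trivial torsion line bundle $L$ on $Y$.

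{\rm (ii)} The group $\Pic(Y)[p^\infty]$ is isomorphic to $(\Z/n)^r$.}

\medskip
If $B=\mathrm{M}_2(F)$ and $Y=X$, the one-forms are Hilbert modular forms modulo $p$ of weight $(0,\dots,2,\dots,0)$, to which the results of Diamond and Kassaei on minimal weights \cite{DK1,DK2} apply. At a prime $\gp$ of degree greater than one we use their divisibility argument. It rests on the rational curves in the Goren--Oort divisors \cite{TX}, and these lift to every covering.

At a prime of degree one such curves are not available, and in the projective case there are no $q$-expansions either. Here we show that every regular function on the $\gp$-ordinary locus is constant (Prop.\ref{constant}). The proof is modelled on the local stabilizer argument of Chai \cite{Ch2}, with a partial Frobenius map in place of a Hecke correspondence.

\subsection{Applications.}
Suppose that $B$ is a division algebra. Then $\Pic^0_Y$ is finite and of multiplicative type for every covering $Y$. If moreover $r=0$, the kernel of the specialization map from characteristic zero to $\pi_1(X)$ has no non-trivial finite abelian quotient (Cor.\ref{special}).

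Combining Theorem B with the density of ordinary Hecke orbits \cite{Ch2}, we also obtain

\medskip
{\bf Theorem C} (Thm.\ref{thmC}) {\it Let $S$ be a connected component of the moduli space over $k$ of principally polarized abelian varieties of dimension $g\geq2$ with full level $N\geq 3$ prime to $p$. If $(g,p)\neq(2,2)$, then no covering of $S$ has a non-zero one-form, and $\pi^N(S)=\pi_1(S)$.}

\medskip
The conclusion fails for $(g,p)=(2,2)$ (Remark \ref{genus2}). We do not answer the question for other Shimura varieties, nor at primes where {\bf (U)} fails.

\section{Quaternionic Shimura varieties modulo $p$.}

\subsection{The moduli problem.}\label{moduli}
Choose a maximal $\Z_{(p)}$-order $\cO_B$ of $B$ stable under a positive involution, and an alternating form on $B$ which induces this involution and makes $\cO_B$ self-dual. This is a PEL datum of type C, unramified at $p$; the prime $p=2$ is allowed in this type. For a small enough level away from $p$, Kottwitz \cite{Ko} \S5 attaches to it a smooth quasi-projective $\Z_{(p)}$-scheme $\cM$ of relative dimension $d$. It classifies, up to prime-to-$p$ quasi-isogeny, abelian schemes $A$ of dimension $2d$ with an $\cO_B$-action satisfying the determinant condition, a prime-to-$p$ polarization $\lambda$ and a level structure. We let $X$ be a connected component of $\cM_k$.

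If $B$ is a division algebra, $\cM$ is projective. If $B=\mathrm{M}_2(F)$, Morita equivalence identifies $\cM$ with a Hilbert--Blumenthal moduli scheme. Then $X$ is the complement of a finite set in a normal projective variety, and its non-ordinary locus is proper (see \cite{Ch1,GO}). In both cases $\cO(X)=k$. Taking characteristic polynomials, we get $\cO(Y)=k$ for every covering $Y$.

Fix an isomorphism $\cO_B\otimes\Z_p\simeq \mathrm{M}_2(\go\otimes\Z_p)$. Then $A[p^\infty]=\cG^2$, where $\cG=\prod_{\gp\mid p}\cG_\gp$. Here $\cG_\gp$ is a principally quasi-polarized $p$-divisible group with $\go_\gp$-action, of height $2f_\gp$, where $f_\gp$ is the degree of $\gp$.

Let $J=\coprod J_\gp$ be the set of ring homomorphisms $\go\to k$. The Frobenius $\sigma$ of $k$ permutes each $J_\gp$ cyclically. The de Rham bundle of $\cG$ is a sum of rank two bundles $\cH_\tau$, $\tau\in J$, with Hodge line subbundles $\omega_\tau$, and $\cH_\tau/\omega_\tau\simeq\omega_\tau^{-1}$. For $\kappa=\sum\kappa_\tau\tau\in\Z[J]$ we write $\omega^\kappa=\bigotimes\omega_\tau^{\kappa_\tau}$. The bundle $\bigotimes\omega_\tau$ is ample. The Kodaira--Spencer map gives
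$$\Omega^1_X=\bigoplus_{\tau\in J}\Omega_\tau,\qquad \Omega_\tau\simeq\omega_\tau^2 .$$
We denote by $d_\tau$ and $\dlog_\tau$ the components in $\Omega_\tau$ of the differential and of the logarithmic differential. The same notation is used on every \'etale $X$-scheme.

By the Serre--Tate theorem, for $x\in X(k)$ we have
\begin{equation}\label{product}
\widehat{\cO}_{X,x}=\widehat{\bigotimes}_{\gp\mid p}R_\gp ,
\end{equation}
where $R_\gp$ is the deformation ring of $\cG_{\gp,x}$ with its structures. The differentials of $R_\gp$ generate $\bigoplus_{\tau\in J_\gp}\Omega_\tau$. If $f_\gp=1$, then $R_\gp=k[[t]]$ is the universal deformation ring of a $p$-divisible group of height two and dimension one, hence a completed local ring of a modular curve.

\subsection{Partial Hasse invariants.}
The Verschiebung defines a section $h_\tau$ of $\omega_{\sigma^{-1}\tau}^{p}\otimes\omega_\tau^{-1}$. Its zero scheme $Z_\tau$ is proper, and is a smooth divisor. Smoothness is proved in \cite{GO,Go} for $B=\mathrm{M}_2(F)$, and by (\ref{product}) it depends only on $\cG$. On $Z_\tau$ the line $\omega_\tau$ is the kernel of Verschiebung, that is the image of Frobenius. Hence
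\begin{equation}\label{onZ}
\omega_\tau\simeq\omega_{\sigma^{-1}\tau}^{-p}\ \text{ on } Z_\tau,\qquad
\omega_\tau\simeq\omega_{\sigma^{-1}\tau}^{p}\ \text{ off } Z_\tau .
\end{equation}

\begin{lemma}{\rm (Goren--Oort)}\label{nonempty}
Every $Z_\tau$ is non-empty.
\end{lemma}

\begin{pf}
Choose $I\subset J$ maximal such that $Z_I=\bigcap_{\tau\in I}Z_\tau$ is non-empty, with $Z_\varnothing=X$. By (\ref{onZ}) all the $\omega_\tau$ are torsion on $Z_I$, so $Z_I$ is quasi-affine. As $\cO(X)=k$, we have $I\neq\varnothing$. Then $Z_I$ is proper, hence finite. Since $\dim Z_I\geq d-|I|$, we get $I=J$.
\end{pf}

\subsection{Rational curves.}
The next lemma is a weak form of a result of Tian and Xiao \cite{TX} (see also \cite{DK1}). We include the construction, which goes back to Moret-Bailly \cite{MB}.

\begin{lemma}\label{curves}
Let $\tau\in J_\gp$ with $f_\gp\geq2$. Each point of $Z_\tau(k)$ is in the image of a morphism $\PP^1\to Z_\tau$ for which there is $c>0$ such that
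$$\deg\omega^\kappa=c\,(p\kappa_\tau-\kappa_{\sigma^{-1}\tau})\quad\text{for all }\kappa\in\Z[J].$$
\end{lemma}

\begin{pf}
Let $A$ be the abelian variety at the given point and $D=\bigoplus D_{\tau'}$ the contravariant Dieudonn\'e module of its group $\cG$. We have $\omega_{\tau'}=\sV D_{\sigma\tau'}/pD_{\tau'}$, and the vanishing of $h_\tau$ means that
$$N:=\sV D_{\sigma\tau}=\sF D_{\sigma^{-1}\tau}.$$
Replace $D_\tau$ by $N$, resp. by $p^{-1}N$, and keep the other summands. This gives Dieudonn\'e modules $D^-\subset D\subset D^+$. As $\sigma\tau\neq\tau$, both $\sF$ and $\sV$ kill $D^+/D^-$. So the group $\cG^+$ with module $D^+$ contains $\alpha_p^2$, and $\cG$ is its quotient by a subgroup of order $p$ of $\alpha_p^2$. Let $A^+\to A$ be the corresponding $\cO_B$-linear isogeny.

The subgroups of order $p$ of $\alpha_p^2$ form a flat family $C$ over $\PP^1$. Consider the abelian scheme $(A^+\times\PP^1)/C^2$. One of its fibres is $A$. The module of any fibre is obtained from $D$ by replacing $D_\tau$ by a lattice $D'_\tau$ strictly between $N$ and $p^{-1}N$. Hence the determinant condition holds. The lattices $D'_\tau$ and $D_\tau$ have rank two and the same covolume, so the alternating form given by $\lambda$ is perfect on $D'_\tau$. As $\PP^1$ is reduced, $\lambda$ induces a prime-to-$p$ polarization of the whole family (\cite{RZ} Prop.2.9). Transporting the level structure, we get a morphism $\PP^1\to X$. It lands in $Z_\tau$, because the equation $\sV D_{\sigma\tau}=\sF D_{\sigma^{-1}\tau}$ does not involve $D'_\tau$.

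For $\tau'\neq\tau$, the isogeny from $A^+\times\PP^1$ trivializes $\cH_{\tau'}$. The line $\omega_{\tau'}$ is then constant, unless $\tau'=\sigma^{-1}\tau$. In this last case it equals $\sV D'_\tau/pD_{\tau'}$ and is not constant, so its degree is $-c<0$. Finally $\deg\omega_\tau=pc$, by (\ref{onZ}).
\end{pf}

\subsection{Partial Frobenius maps.}\label{partial}
Choose $m\geq1$ and generators $\beta_\gp$ of the ideals $\gp^m$ such that $\prod_\gp\beta_\gp=p^m$. For a point $A$ of $\cM_{\F_p}$, let $A\to A'$ be the quotient by the $\gp$-primary part of the kernel of the $p^{2m}$-Frobenius. Let $v_\gp$ be this isogeny divided by $\beta_\gp$. We transport the polarization and the level structure to $A'$ along the quasi-isogeny $v_\gp$. The new polarization is prime to $p$, because Frobenius multiplies polarizations by $p^{2m}$, and $p^{2m}/\beta_\gp^2$ is a unit at $\gp$. We obtain an endomorphism $\Phi_\gp$ of $\cM_{\F_p}$, with
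$$\Phi_\gp^*\cG_\gp\simeq\cG_\gp^{(p^{2m})},\qquad \Phi_\gp^*\cG_\gq\simeq\cG_\gq\quad(\gq\neq\gp).$$
The second isomorphism is induced by $v_\gp$ and respects the polarizations. Consequently :

\medskip
{\bf (PF)} $\Phi_\gp^*$ respects the decompositions (\ref{product}). It is an isomorphism on the factors $R_\gq$ with $\gq\neq\gp$, and its image in $R_\gp$ consists of $p$-th powers.

\medskip
The $\Phi_\gp$ commute. Their product is the $p^{2m}$-Frobenius of $\cM_{\F_p}$, followed by the automorphism which multiplies the level structure by $p^{-m}$. Therefore each $\Phi_\gp$ is bijective on geometric points, some power of it preserves $X$, and every point of $\cM(\overline{\F}_p)$ is periodic under it.

\section{Differential forms on \'etale coverings.}

In this section $Y$ is a covering of $X$ and $L$ is a torsion line bundle on $Y$. The inverse image $Z_{\tau,Y}$ of $Z_\tau$ is a non-empty reduced divisor.

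\subsection{Primes of degree greater than one.}

\begin{prop}\label{higher}
If $\tau_0\in J_\gp$ and $f_\gp\geq2$, then $\rH^0(Y,\Omega_{\tau_0}\otimes L)=0$.
\end{prop}

\begin{pf}
Let $\eta$ be a non-zero section of $\omega_{\tau_0}^2\otimes L$. Choose integers $a_\tau\geq0$, $\tau\in J_\gp$, with largest possible sum $a$, such that $\eta'=\eta/\prod h_\tau^{a_\tau}$ is regular. The sum is bounded by Lemma \ref{nonempty}. Then $\eta'$ is a section of $\omega^\kappa\otimes L$, where
$$\kappa=2\tau_0-\sum_{\tau\in J_\gp} a_\tau\,(p\cdot\sigma^{-1}\tau-\tau).$$

Suppose that $p\kappa_\tau<\kappa_{\sigma^{-1}\tau}$ for some $\tau\in J_\gp$. Since $\PP^1$ is simply connected, the curves of Lemma \ref{curves} lift to $Y$, and their lifts cover $Z_{\tau,Y}$. On them $\omega^\kappa\otimes L$ has negative degree. So $\eta'$ vanishes on $Z_{\tau,Y}$ and is divisible by $h_\tau$, contrary to the choice of $a$.

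Thus $p\kappa_\tau\geq\kappa_{\sigma^{-1}\tau}$ for all $\tau\in J_\gp$. Going once around $J_\gp$, we see that these $\kappa_\tau$ are either all positive or all zero. In the first case $2-(p-1)a=\sum\kappa_\tau\geq f_\gp\geq2$. This gives $a=0$ and $\kappa=2\tau_0$, whose coordinates in $J_\gp$ are not all positive.

In the second case, consider the homomorphism $\Z[J_\gp]\to\Z/(p^{f_\gp}-1)$ sending $\sigma^i\tau_0$ to $p^i$. It kills each $p\cdot\sigma^{-1}\tau-\tau$, so it sends $\kappa=0$ to $2$. This is impossible, as $p^{f_\gp}-1\geq3$.
\end{pf}

\subsection{Functions on the $\gp$-ordinary locus.}
Suppose now that $J_\gp=\{\tau\}$ and put $U_\tau=X\smallsetminus Z_\tau$. Since $d\geq2$, there is a prime $\gq\neq\gp$ above $p$.

\begin{prop}\label{constant}
Every regular function on a covering of $U_\tau$ is constant.
\end{prop}

\begin{pf}
By taking characteristic polynomials we are reduced to $U_\tau$ itself, that is to the spaces $\rH^0(X,\cO(jZ_\tau))$. These commute with extension of $k$, so we may assume that $k=\overline{\F}_p$. They have finite dimension. In the Hilbert case this holds because $Z_\tau$ is proper and $X$ has a normal compactification with finite boundary.

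Let $\varphi\in\rH^0(X,\cO(jZ_\tau))$, and let $x\in X(k)$ be an ordinary point. Let $\Phi$ be a positive power of $\prod_{\gq\neq\gp}\Phi_\gq$ which fixes $x$. As $\Phi^*\cG_\gp\simeq\cG_\gp$, we have $\Phi^*Z_\tau=Z_\tau$. So $\Phi^*$ is an injective linear endomorphism of $\rH^0(X,\cO(jZ_\tau))$. Since $k=\overline{\F}_p$, it has finite order. After passing to a further power, we may assume that $\Phi^*\varphi=\varphi$.

Write (\ref{product}) as $k[[t,s_1,\dots,s_{d-1}]]$, where $R_\gp=k[[t]]$ and the $s_i$ are coordinates on the other factors. Let $I$ be the ideal generated by the $s_i$. By {\bf (PF)}, $\Phi^*$ is an automorphism of $k[[t]]$ and maps $I$ into $I^2$. Write $\varphi=\varphi_0+\varphi_1$ with $\varphi_0\in k[[t]]$ and $\varphi_1\in I$. Both terms are invariant, so $\varphi_1$ lies in every power of $I$. Thus $\varphi\in k[[t]]$.

Suppose that $\varphi$ is not constant. Then $k((t))$ is a finite extension of $k((\varphi-\varphi(x)))$, so $\Phi^*$ has finite order on $k[[t]]$.

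At the fixed point $x$, the quasi-isogenies $v_\gq$ compose to an element $\gamma$ of the $F$-algebra $\End^0_B(A_x)$. It is an automorphism of $\cG_{\gp,x}\simeq\mu_{p^\infty}\times\Q_p/\Z_p$, say $(a,b)\in\Z_p^\times\times\Z_p^\times$, and $\Phi$ acts on the deformation space of this group through $\gamma$. So it raises the Serre--Tate coordinate to the power $(a/b)^{\pm1}$ (\cite{Ka2} Thm.2.1). Hence $a/b$ is a root of unity, and some $\gamma^i$ with $i>0$ acts on $\cG_{\gp,x}$ by a scalar. Since $\End^0_B(A_x)\otimes_FF_\gp$ embeds in $\End^0(\cG_{\gp,x})$, we get $\gamma^i\in F$.

Now take $\gq\neq\gp$. On $\cG_\gq$ the quasi-isogeny $v_\gq$ is the $p^{2m}$-Frobenius divided by $\beta_\gq$. Hence $\gamma^i$ acts with negative valuation on the \'etale part of $\cG_{\gq,x}$, and with positive valuation on the multiplicative part. An element of $F$ has the same valuation on both. This is a contradiction.
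\end{pf}

\subsection{Primes of degree one.}

\begin{prop}\label{degone}
Let $J_\gp=\{\tau\}$. If $\rH^0(Y,\Omega_\tau\otimes L)\neq0$, then $\gp$ is exceptional, $L$ is trivial, and this space has dimension one.
\end{prop}

\begin{pf}
Let $\eta$ be a non-zero section of $\omega_\tau^2\otimes L$ and fix an isomorphism $L^j\simeq\cO_Y$, with $j>0$. As $h_\tau$ is a section of $\omega_\tau^{p-1}$, the quotient $\eta^{j(p-1)}/h_\tau^{2j}$ is a regular function on $Y\smallsetminus Z_{\tau,Y}$. It is constant by Prop.\ref{constant}. Hence $(p-1)\dv\eta=2Z_{\tau,Y}$. Since $Z_{\tau,Y}$ is reduced and non-empty, $p-1$ divides $2$. Then $\eta/h_\tau^{2/(p-1)}$ is a nowhere vanishing section of $L$, and we conclude using $\cO(Y)=k$.
\end{pf}

\section{The exceptional primes.}

Let $J_0\subset J$ be the union of the $J_\gp$ for exceptional $\gp$. It has $r$ elements.

\subsection{Kummer classes.}\label{kummer}
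Let $W$ be a smooth connected $k$-variety and $N>1$ a power of $p$. Kummer theory gives
$$\rH^1_{\mathrm{fppf}}(W,\mu_N)=\{\varphi\in k(W)^\times\mid \dv\varphi\equiv0 \bmod N\}/k(W)^{\times N}.$$
If $\cO(W)=k$, the map $\varphi\mapsto\cO(\frac1N\dv\varphi)$ identifies this group with $\Pic(W)[N]$. For any such $\varphi$, the form $\dlog\varphi$ is regular and is fixed by the Cartier operator. It vanishes if and only if $\varphi$ is a $p$-th power.

\subsection{The Serre--Tate class.}

\begin{prop}\label{ST}
Let $\tau\in J_0$ belong to the prime $\gp$. There is $q_\tau\in k(X)^\times$ with the following properties.

{\rm (i)} The divisor of $q_\tau$ on $X$ is divisible by $n$. The form $\theta_\tau=\dlog q_\tau$ is a section of $\Omega_\tau$, and generates it over $U_\tau$.

{\rm (ii)} If $\gq\neq\gp$ and $\Psi$ is a power of $\Phi_\gq$ preserving $X$, then $\Psi^*q_\tau/q_\tau$ is an $n$-th power.

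{\rm (iii)} If $p=2$, the divisor $\frac14\dv q_\tau$ is congruent to $Z_\tau$ modulo $2$.

{\rm (iv)} If $p=3$, there are a cyclic covering $W\to U_\tau$ of degree three, totally ramified along $Z_\tau$, a generator $\rho$ of its group, and $q'\in k(W)^\times$, such that $\dv q'$ is divisible by $9$ on $W$, $q'/q_\tau$ is a cube, and $\rho^*q'/q'^{\,4}$ is a ninth power.
\end{prop}

\begin{pf}
Over $U_\tau$, let $\LL$ be the Tate module of the \'etale quotient of $\cG_\gp$. It is a $\Z_p$-local system of rank one. For each power $N$ of $p$, the polarization gives an exact sequence
$$0\to\LL^{-1}\otimes\mu_N\to\cG_\gp[N]\to\LL/N\to0,$$
hence a class in $\rH^1_{\mathrm{fppf}}(U_\tau,\LL^{-2}\otimes\mu_N)$. Take $N=8$ if $p=2$ and $N=3$ if $p=3$. Every unit modulo $N$ has square $1$, so $\LL^2/N$ is trivialized by $e\otimes e$, where $e$ is any local generator of $\LL/N$. Let $q_\tau$ represent the resulting class in $\rH^1_{\mathrm{fppf}}(U_\tau,\mu_N)$. At a point of $U_\tau$ this is the class of the Serre--Tate coordinate of $R_\gp$ \cite{Ka2}. So $\dlog q_\tau$ generates $\Omega_\tau$ over $U_\tau$. Property (ii) holds because the class depends only on the polarized group $\cG_\gp$.

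Next we compute the multiplicity of $q_\tau$ along $Z_\tau$, modulo $N$. By (\ref{product}) we may do this on a modular curve $C$ of level $\Gamma_1(5)$, at a supersingular point; a change of quasi-polarization only multiplies the answer by a unit. At the cusp $\infty$ our class is that of the Tate parameter $q$, up to inversion. Let $\Delta$ be the discriminant form and $h$ the Hasse invariant. The function $\Delta/h^{12/(p-1)}$ has the expansion
$$q\prod_{i\geq1}(1-q^i)^{24},$$
which is congruent to $q$ modulo $N$-th powers. As $k((q))$ is separable over $k(C)$, an element of $k(C)$ which is an $N$-th power in $k((q))$ is already one in $k(C)$. So this function represents our class on $C$, up to inversion. The zeros of $h$ are simple (\cite{KM} Thm.12.4.3). Hence the multiplicity is a unit times $12/(p-1)$, modulo $N$. This is $0$ modulo $3$ if $p=3$, and $4$ modulo $8$ if $p=2$. We get (i) and (iii).

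For (iv), let $W$ parametrize the generators of $\LL^2/9$ of the form $e\otimes e$. It is a torsor under the group $\{1,4,7\}$ of squares in $(\Z/9)^\times$. It is totally ramified along $Z_\tau$, by Igusa's theorem (\cite{KM} Thm.12.6.1) and (\ref{product}). We take for $q'$ a representative of the class over $W$ obtained from $N=9$. The group $\{1,4,7\}$ acts faithfully on the trivialization of $\LL^2/9$, so one of its generators raises this class to the fourth power.
\end{pf}

\subsection{The $p$-primary torsion of the Picard group.}

\begin{theo}{\rm (Theorem B)}\label{thmB}
Let $Y$ be a covering of $X$.

{\rm (i)} The $\theta_\tau$, $\tau\in J_0$, form a basis of $\rH^0(Y,\Omega^1_Y)$. If $L$ is a non-trivial torsion line bundle, then $\rH^0(Y,\Omega^1_Y\otimes L)=0$.

{\rm (ii)} $\Pic(Y)[p^\infty]$ is a free $\Z/n$-module, with basis the bundles $\cO(\frac1n\dv q_\tau)$, $\tau\in J_0$.
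\end{theo}

\begin{pf}
(i) Combine Prop.\ref{higher}, Prop.\ref{degone} and Prop.\ref{ST}(i).

(ii) By \S\ref{kummer}, $\Pic(Y)[p]$ embeds in the group of forms fixed by the Cartier operator. By (i) this group is $\bigoplus_{\tau\in J_0}\F_p\theta_\tau$. This settles the case $r=0$, so assume that $r>0$.

If $\prod q_\tau^{a_\tau}$ is an $n$-th power in $k(Y)$, then $\dlog$ shows that $p$ divides all the $a_\tau$. When $n=4$ we take a square root and repeat the argument. So the $q_\tau$ generate a subgroup isomorphic to $(\Z/n)^r$. As $\Pic(Y)[p]$ has order at most $p^r$, this subgroup is all of $\Pic(Y)[n]$.

It remains to exclude an element of order $pn$. It would be given by a function $\varphi\in k(Y)^\times$, not a $p$-th power, with $\dv\varphi\equiv0 \bmod pn$. By what precedes,
$$\varphi=w^n\prod_{\tau'\in J_0}q_{\tau'}^{a_{\tau'}},$$
where $w\in k(Y)^\times$ and some $a_\tau$ is prime to $p$. Fix this $\tau$ and the corresponding prime $\gp$. Let $\Psi$ be a positive power of $\Phi_\gp$ preserving $X$. By Prop.\ref{ST}(ii) we may replace $q_{\tau'}$ by $\Psi^*q_{\tau'}$ for all $\tau'\neq\tau$, at the cost of changing $w$. Then $\frac1n\dv q_{\tau'}$ is a pull-back by $\Psi$. By {\bf (PF)} it has local equations which are killed by $d_\tau$. Since
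$$\dv w\equiv-\sum_{\tau'\in J_0}a_{\tau'}\cdot\tfrac1n\dv q_{\tau'}\pmod p,$$
the rational section $\xi=\dlog_\tau w$ of $\Omega_\tau$ has the following property :
\begin{equation}\label{regular}
\xi+a_\tau\dlog_\tau z\ \text{ is regular, for every local equation $z$ of }\tfrac1n\dv q_\tau .
\end{equation}

Suppose that $p=2$. By Prop.\ref{ST}(iii) and (\ref{regular}), $\xi$ is regular away from $Z_{\tau,Y}$. It has a pole along $Z_{\tau,Y}$, because this divisor is formally defined by the parameter $t$ of $R_\gp$, and $dt$ generates $\Omega_\tau$. But $\xi/\theta_\tau$ is constant by Prop.\ref{constant}, so $\xi$ has no pole. This is a contradiction.

Suppose that $p=3$. The scheme $W_Y=W\times_XY$ is connected, because $W\to U_\tau$ is totally ramified along $Z_\tau$ while $Y\to X$ is \'etale. Write $q'=q_\tau u^3$. On $W_Y$ we have $\frac13\dv q_\tau\equiv-\dv u \bmod 3$. So (\ref{regular}) shows that $\xi-a_\tau\dlog_\tau u$ is regular on $W_Y$. By Prop.\ref{constant} it is a constant multiple of $\theta_\tau$. Hence $\dlog_\tau u$ is invariant under $\rho$.

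On the other hand $\rho^*q'=q'^{\,4}y^9$ for some function $y$. Dividing by $q_\tau$ and taking cube roots, we get $\rho^*u=uq'y^3$. Therefore
$$\rho^*\dlog_\tau u=\dlog_\tau u+\theta_\tau,$$
which is again a contradiction.
\end{pf}

\section{The fundamental group scheme.}

\subsection{Frobenius-trivial bundles.}
Let $\Fr$ be the absolute Frobenius. A vector bundle $E$ is \emph{Frobenius-trivial} if $\Fr^{j*}E$ is trivial for some $j\geq0$. We use Cartier descent (\cite{Ka1} Thm.5.1) : on a smooth $k$-variety, $E\mapsto\Fr^*E$ is an equivalence from vector bundles to vector bundles with an integrable connection of $p$-curvature zero.

\begin{prop}\label{split}
Every Frobenius-trivial bundle $E$ on a covering $Y$ of $X$ is a direct sum of line bundles of $p$-power order.
\end{prop}

\begin{pf}
By induction on $j$ we may assume that $\Fr^*E=\bigoplus_L L\otimes V_L$, where $L$ runs over $\Pic(Y)[p^\infty]$ and the $V_L$ are $k$-vector spaces. Let $\nabla$ be the canonical connection. Its components between distinct summands are $\cO_Y$-linear, so they vanish by Thm.\ref{thmB}(i).

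Consider one non-zero summand $L\otimes V$. A diagonal entry of $\nabla$ is a connection $\nabla_0$ on $L$. By Thm.\ref{thmB}(i) we have
$$\nabla=\nabla_0\otimes1+\sum_{\tau\in J_0}\theta_\tau\otimes M_\tau,\qquad M_\tau\in\End(V).$$
The connection induced on $\End(V)\otimes\cO_Y$ is the trivial connection plus $\sum\theta_\tau\otimes\ad M_\tau$. It is integrable and has $p$-curvature zero.

The $\theta_\tau$ lie in different summands of $\Omega^1_Y$, so the $q_\tau$ are part of a $p$-basis of $k(Y)$. The corresponding derivations $\partial_\tau=q_\tau\,\partial/\partial q_\tau$ commute and satisfy $\partial_\tau^p=\partial_\tau$. They act on $\End(V)\otimes k(Y)$ by $\partial_\tau+\ad M_\tau$. Hence the $\ad M_\tau$ commute, and $(\ad M_\tau)^p=\ad M_\tau$. In other words, $[M_\tau,M_{\tau'}]$ and $M_\tau^p-M_\tau$ are scalars.

So $M_\tau$ is killed by a separable polynomial and is diagonalizable. In an eigenbasis of $M_\tau$ the matrix $[M_\tau,M_{\tau'}]$ has zero diagonal, and being scalar it vanishes. Thus the $M_\tau$ are simultaneously diagonalizable, and $(\Fr^*E,\nabla)$ is a direct sum of connections of rank one. By Cartier descent $E$ is a direct sum of line bundles, whose $p$-th powers have $p$-power order.
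\end{pf}

\subsection{From bundles to torsors.}
We use two facts from \cite{No}. Torsors under a finite group scheme $G$ correspond to exact tensor functors from representations of $G$ to vector bundles. A pointed $G$-torsor makes $G$ a quotient of $\pi^N$ if and only if it has no pointed reduction to a proper closed subgroup.

\begin{lemma}\label{criterion}
Let $S$ be a smooth connected pointed $k$-variety, $T$ an infinitesimal diagonalizable group scheme and $Q$ a $T$-torsor over $S$. Assume that for every covering $Y$ of $S$ :

{\rm (a)} $\cO(Y)=k$, and $Q_Y=Q\times_SY$ is reduced;

{\rm (b)} the line bundles attached by $Q_Y$ to the characters of $T$ are pairwise non-isomorphic, and every Frobenius-trivial bundle on $Y$ is a direct sum of such bundles.

Then $\pi^N(S)\simeq T\times\pi_1(S)$.
\end{lemma}

\begin{pf}
By (b), the homomorphism $\pi^N(S)\to T$ defined by $Q$ is surjective. Let $G$ be a finite quotient of $\pi^N(S)$ through which it factors, and let $P$ be the corresponding pointed torsor. Write $G=G^0\rtimes G_{\mathrm{red}}$. The map $G^0\to T$ is surjective, since $G_{\mathrm{red}}$ maps trivially. It is enough to show that $G^0$ is a quotient of $T$. Indeed we then have $G\simeq T\times G/G^0$, and we pass to the limit over $G$.

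The scheme $Y=P/G^0$ is a covering of $S$, and $P\to Y$ is a $G^0$-torsor. A power of Frobenius kills $G^0$, so the vector bundles attached to this torsor are Frobenius-trivial. As $\cO(Y)=k$, a non-trivial torsion line bundle has no non-zero section. Hence, by (b), $Q_Y$ defines a tensor equivalence from representations of $T$ to Frobenius-trivial bundles on $Y$. By Tannaka duality, $P\to Y$ is induced from $Q_Y$ by a homomorphism $T\to G^0$.

Let $T'$ be the image of this homomorphism, and $P'\subset P$ the $T'$-torsor over $Y$ induced from $Q_Y$. It is reduced by (a), and it has the same underlying space as $P$. So $P'=P_{\mathrm{red}}$. The scheme-theoretic stabilizer $G'$ of $P'$ in $G$ therefore contains both $T'$ and $G_{\mathrm{red}}$. It acts freely on $P'$, which is finite flat over $S$ of rank $|T'|\cdot|G_{\mathrm{red}}|$. So $G'$ has exactly this order, and $P'$ is a pointed $G'$-torsor over $S$. It follows that $G'=G$ and $G^0=T'$.
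\end{pf}

\begin{theo}{\rm (Theorem A)}\label{thmA}
We have $\pi^N(X)\simeq\mu_n^{\,r}\times\pi_1(X)$.
\end{theo}

\begin{pf}
Let $Q$ be the $\mu_n^{\,r}$-torsor defined by the $q_\tau$, $\tau\in J_0$. For a covering $Y$, the generic fibre of $Q_Y\to Y$ is obtained by adjoining to $k(Y)$ the $n$-th roots of part of a $p$-basis, so it is the spectrum of a field. As $Q_Y$ is flat over $Y$, it is reduced. Condition (b) of Lemma \ref{criterion} follows from Thm.\ref{thmB}(ii) and Prop.\ref{split}.
\end{pf}

\section{Applications.}

\subsection{Picard schemes and specialization.}
Suppose that $B$ is a division algebra. Let $\cX$ be the component of $\cM$ over the Witt ring $W(k)$ which lifts $X$. It is smooth and projective. Let $\overline{K}$ be an algebraic closure of $W(k)[\frac1p]$.

\begin{cor}\label{special}
{\rm (i)} For every covering $Y$ of $X$, the group scheme $\Pic^0_Y$ is finite and of multiplicative type.

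{\rm (ii)} If $r=0$, the kernel of the specialization map $\pi_1(\cX_{\overline{K}})\to\pi_1(X)$ has no non-trivial finite abelian quotient.
\end{cor}

\begin{pf}
For a finite flat commutative group scheme $H$, homomorphisms from $H$ to the Picard scheme correspond to torsors under the Cartier dual of $H$, modulo torsors coming from the base (\cite{Ra} Prop.6.2.1).

(i) An $\alpha_p$-torsor over $Y$ is a class in $\rH^1(Y,\cO_Y)$ killed by Frobenius. It defines a Frobenius-trivial extension of $\cO_Y$ by $\cO_Y$, which splits by Prop.\ref{split}. So $\Pic_Y$ contains no $\alpha_p$. An abelian subvariety of $\Pic_Y$ is therefore ordinary, and it is zero because $\Pic(Y)[p^\infty]$ is finite. Thus $\Pic^0_Y$ is finite, connected and contains no $\alpha_p$, which proves (i).

(ii) Let $\ell$ be a prime. A continuous homomorphism from the kernel to $\Z/\ell$ extends to an open subgroup of $\pi_1(\cX_{\overline{K}})$ containing the kernel. Such a subgroup is $\pi_1(\cY_{\overline{K}})$, where $\cY\to\cX$ lifts a covering $Y$ of $X$. So we must show that every $\Z/\ell$-torsor over $\cY_{\overline{K}}$ comes from $Y$. For $\ell\neq p$ this is \cite{SGA1} X.3.9.

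For $\ell=p$, a non-trivial torsor gives a subgroup $\mu_p$ of the generic fibre of the Picard scheme, over some finite extension $R$ of $W(k)$. As $\cY$ is smooth and projective, its closure $H$ is finite and flat over $R$. The special fibre of $H$ is not $\Z/p$, by Thm.\ref{thmB}(ii), and it is not $\alpha_p$. So it is $\mu_p$, and the dual of $H$ is \'etale. The corresponding torsor over $\cY_R$ is \'etale and extends the given one.
\end{pf}

\subsection{Siegel modular varieties.}
We need the following theorem of Chai \cite{Ch2} : the prime-to-$p$ Hecke orbit of an ordinary principally polarized abelian variety is Zariski dense in the moduli space.

\begin{theo}{\rm (Theorem C)}\label{thmC}
Let $S$ be as in the introduction, with $g\geq2$ and $(g,p)\neq(2,2)$. Then $\rH^0(Y,\Omega^1_Y)=0$ for every covering $Y$ of $S$, and $\pi^N(S)=\pi_1(S)$.
\end{theo}

\begin{pf}
Consider the morphisms $X'\to S$, where $X'$ is a covering of a Hilbert modular variety for a field of degree at least two in which $p$ is inert. Call a point $x\in S(k)$ \emph{good} if the images of tangent spaces under such morphisms span $T_xS$. The fibre product of $X'$ with a covering of $S$ is a union of varieties of the same kind. So the set of good points is stable under finite \'etale correspondences. For the same reason Thm.\ref{thmB}(i), with $r=0$, shows that a one-form on a covering $Y$ of $S$ vanishes at every point lying over a good point. By Chai's theorem it is now enough to find one good ordinary point.

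Let $E$ be an ordinary elliptic curve, and let $x$ correspond to $E^g$ with the product polarization. Then $T_xS$ is the space of symmetric $g\times g$ matrices over $k$.

Let $2\leq j\leq g$, and let $M$ be a symmetric integral $j\times j$ matrix whose characteristic polynomial is irreducible modulo $p$. The field $\Q[M]$ is totally real, $p$ is inert in it, and $\Z[M]$ is maximal at $p$. With its action of $M$, the variety $E^j$ is a point of a Hilbert modular variety $X'$ for this field. If the level of $X'$ is small enough, forgetting $M$ and multiplying by $E^{g-j}$ defines a morphism $X'\to S$ through $x$. The image of the tangent space consists of the symmetric $j\times j$ matrices commuting with $M$. This is $k[M]$, and it can be placed on any $j$ of the $g$ coordinates.

If $p$ is odd, choose integers $a,b$ such that $a^2+b^2$ is not a square modulo $p$. Then $p\nmid ab$, and the identity together with the two matrices $\left(\begin{smallmatrix}a&\pm b\\ \pm b&-a\end{smallmatrix}\right)$ spans the symmetric $2\times2$ matrices. So $x$ is good.

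If $p=2$ and $g\geq3$, we use
$$\begin{pmatrix}1&1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&1&0\\1&0&1\\0&1&0\end{pmatrix},$$
whose characteristic polynomials are $t^2+t+1$ and $t^3+t^2+1$ modulo $2$. In terms of elementary matrices, the first provides $e_{ii}+e_{ll}$ and $e_{ii}+e_{il}+e_{li}$ for all $i\neq l$. The second provides $e_{11}+e_{22}+e_{33}$. These span the symmetric matrices, so $x$ is good. This proves the first assertion.

Every regular function on a covering $Y$ has zero differential, so it is a $p$-th power. Repeating this argument, we find $\cO(Y)=k$. The only connection on a trivial bundle over $Y$ is the trivial one. By Cartier descent and induction, Frobenius-trivial bundles on $Y$ are trivial. We conclude by Lemma \ref{criterion}, with $T=1$.
\end{pf}

\begin{rque}\label{genus2}
Let $g=p=2$. Let $h$ be the Hasse invariant and $\chi_{10}$ the primitive integral cusp form of weight ten \cite{Ig}, whose divisor is twice the locus of products. The function $\chi_{10}/h^{10}$ has even divisor. It is not a square, because its Fourier expansion contains exponents which are not divisible by two. So it defines a non-trivial $\mu_2$-torsor over $S$.
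\end{rque}

\section*{List of symbols}
\begin{multicols}{2}
\noindent $\cG_\gp$, $R_\gp$ \dotfill \S\ref{moduli}

\noindent $h_\tau$, $Z_\tau$ \dotfill \S1.2

\noindent $J$, $J_\gp$, $f_\gp$ \dotfill \S\ref{moduli}

\noindent $J_0$ \dotfill \S3

\noindent $n$, $r$ \dotfill Introduction

\noindent $q_\tau$, $\theta_\tau$ \dotfill Prop.\ref{ST}

\noindent $U_\tau$ \dotfill \S2.2

\noindent $\Phi_\gp$, $v_\gp$ \dotfill \S\ref{partial}

\noindent $\omega_\tau$, $\Omega_\tau$, $d_\tau$ \dotfill \S\ref{moduli}
\end{multicols}

\end{document}
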